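\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\tower}{\operatorname{Tower}}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Impossibility Theorems are Watertight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every impossibility theorem of Arrow's type has a robust version. If all polymorphisms of a predicate over arbitrary finite alphabets are dictatorships or certificates, then its approximate polymorphisms, under any distribution of full support, are close to exact ones. More generally, we prove the conjecture of Alekseev and Filmus on approximate polymorphisms for every predicate, and every promise pair, whose polymorphisms have bounded fixing sets. The proof adapts the potential argument by which Friedgut and Regev capture sparse sets in product graphs by independent juntas. The analytic input of that argument is replaced by a new theorem on combinatorial subspaces.
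\end{abstract}

\section{Introduction}

Arrow's theorem says that a society which compares three candidates pair by pair, and never arrives at a cycle, is using a degenerate rule. Kalai \cite{Kalai} and Mossel \cite{Mossel} showed that tolerating a few cycles does not help.

\begin{thm}[Kalai, Mossel]
For every $\eps>0$ there is a $\delta>0$ with the following property. Let $n$ voters rank three candidates independently and uniformly, and let three Boolean functions aggregate the three pairwise comparisons. If the outcome is cyclic with probability at most $\delta$, then the functions are $\eps$-close to three functions whose outcome is never cyclic.
\end{thm}

The same question can be asked about any predicate $P\subseteq\Sigma^m$. Each of $n$ voters holds an element of $P$, and a function $f_j:\Sigma^n\to\Sigma$ aggregates their $j$th entries. The tuple $(f_1,\dots,f_m)$ is a \emph{polymorphism} if the outcome always lies in $P$. Alekseev and Filmus \cite{AF} conjectured that if the outcome lies in $P$ with high probability, under a fixed distribution of full support, then the tuple is close to a polymorphism. They proved this for Boolean alphabets. Over larger alphabets they proved it for \emph{flexible} predicates, where for each $j$ some element of $P$ stays in $P$ however its $j$th entry is changed.

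We prove the conjecture whenever every polymorphism has a bounded set of voters who can, by voting suitably, remove all need for coordination between the $f_j$ (Theorem~\ref{thm:main}). This includes every predicate that obeys an impossibility theorem, in the sense that each polymorphism is either a dictatorship or valid merely because of the ranges of its functions (Corollary~\ref{cor:robust}). Nothing is assumed about the alphabets or the connectivity of $P$, and the distribution needs no symmetry.

We do not prove the whole conjecture. Our hypothesis excludes predicates with polymorphisms that resemble parity or majority of arbitrarily many votes.

\paragraph{Juntas.}
Friedgut and Regev \cite{FR} proved that a sparse set in a product graph is almost contained in a junta that is exactly independent. They refine a set of coordinates until a potential stops growing. They then use a theorem of Dinur, Friedgut and Regev \cite{DFR} to show that too few edges would allow another refinement.

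Our conclusion has the same form, and we use the same refinement argument. For a general predicate there is no counterpart of \cite{DFR}, so we argue differently about the refined cells. From an approximate polymorphism that is inconsistent on a cell we build an \emph{exact} polymorphism with no small fixing set. The refinement argument is used a second time inside this construction.

\paragraph{Related work.}
Keller \cite{Keller} found the optimal bound in Theorem~1. Approximate aggregation for other predicates was studied by Nehama \cite{Nehama}, by Filmus, Lifshitz, Minzer and Mossel \cite{FLMM}, and by Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS}. The work closest to ours is \cite{AF}. Filmus \cite{F1} applied it to the aggregation of classifications, and treated the inflexible predicate of permutations separately, for the uniform distribution. For exact impossibility theorems over larger alphabets see Dokow and Holzman \cite{DH} and Filmus \cite{F2}.

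Several of our tools are borrowed. Fixing sets come from the work of Brakensiek and Guruswami \cite{BG} on promise constraint satisfaction. The potential argument of \cite{FR} follows Fox \cite{Fox}, and the use of representative subcells is due to Alon, Fischer, Krivelevich and Szegedy \cite{AFKS}. Resilience is used in a similar role by H\k{a}z\l{}a, Holenstein and Mossel \cite{HHM}. The idea of steering a random restriction at bounded cost is that of Eldan, Wigderson and Wu \cite{EWW}, and is related to Marton's coupling \cite{Marton}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} sets up notation and states the subspace theorem. Section~\ref{sec:main} contains the main theorem and an outline of its proof. Section~\ref{sec:reduce} reduces it to resilient functions, using a lemma proved in Section~\ref{sec:potential}. The subspace theorem is proved in Section~\ref{sec:steer}, and Section~\ref{sec:examples} gives two applications.

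\section{Preliminaries}\label{sec:prelim}

We allow different predicates for the input and the output. Fix nonempty sets $P\subseteq\Sigma_1\times\dots\times\Sigma_m$ and $Q\subseteq\Delta_1\times\dots\times\Delta_m$ over finite alphabets. We may assume that $P$ projects onto each $\Sigma_j$. Fix a distribution $\mu$ on $P$ with full support, and write $\mu$ also for its powers. Put $\kappa=\frac12\min_\sigma\mu(\sigma)$. Implicit constants may depend on $P,Q,\mu$ and on the integer $r$ below.

An element $x\in P^n$ has rows $x^j\in\Sigma_j^n$. For a tuple $f$ of functions $f_j:\Sigma_j^n\to\Delta_j$, let
\[
B_f=\{x\in P^n:(f_1(x^1),\dots,f_m(x^m))\notin Q\},\qquad \err(f)=\mu(B_f).
\]
We call $f$ a \emph{polymorphism} of $(P,Q)$ if $B_f$ is empty. We often regard $f_j$ as a function on $P^n$ that reads only row $j$.

\begin{definition}
A restriction $a\in P^J$, with $J\subseteq[n]$, \emph{fixes} $f$ if the product of the ranges of the functions $f_j(a^j,\cdot)$ is contained in $Q$. The pair $(P,Q)$ has \emph{bounded fixing sets} if for some $r\ge1$ every polymorphism, of every arity, is fixed by a restriction of at most $r$ coordinates.
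\end{definition}

Only one restriction is required to work. For example, the AND of any number of variables is made constant by setting one of them to $0$.

Under a product measure, a function $F$ has an orthogonal decomposition $F=\sum_SF_S$ with $\E[F\mid x_S]=\sum_{T\subseteq S}F_T$. Norms are $L^2$ norms unless marked otherwise. The \emph{bias} of a set $S$ of coordinates is $\|\E[F\mid x_S]-\E F\|_\infty$. We call $F$, or the set that it indicates, \emph{$(r,\tau)$-resilient} if every set of at most $r$ coordinates has bias at most $\tau$. If each factor of the measure has all its atoms at least $\kappa$, then $\|F_S\|_\infty\le\kappa^{-|S|/2}\|F_S\|$, and
\begin{equation}\label{eq:bias}
\|\E[F\mid x_S]-\E F\|^2\ge\kappa^r\tau^2\quad\text{whenever $|S|\le r$ and $S$ has bias more than $\tau$.}
\end{equation}

\paragraph{Subspaces that avoid a small set.}
A \emph{subspace} is a map $\varphi:P^N\to P^n$ each of whose coordinates is either a constant or one of the $N$ variables. Some variables may be unused. The following theorem treats $P$ merely as an alphabet.

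\begin{theorem}\label{thm:subspace}
For all $0<\beta\le1$ and $r\ge1$ there is a $\delta_1>0$ such that the following holds with $\tau=4^{-r}\beta/8$. Let $A_1,\dots,A_m\subseteq P^n$ be $(r,\tau)$-resilient sets of measure at least $\beta$, and let $B\subseteq P^n$ have measure at most $\delta_1$. Then there is a subspace $\varphi:P^N\to P^n$ such that
\begin{enumerate}
\item the image of $\varphi$ is disjoint from $B$, and
\item for every $j$, every $J\subseteq[N]$ with $|J|\le r$ and every $a\in P^J$, some $y$ satisfies $y_J=a$ and $\varphi(y)\in A_j$.
\end{enumerate}
One can take $\delta_1=\exp(-(2/\beta)^{O(1)})$.
\end{theorem}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $(P,Q)$ has bounded fixing sets. For every $0<\eps<1$ there are $\delta>0$ and $k$ such that the following holds for all $n$. If $\err(f)\le\delta$, then there are a set $J\subseteq[n]$ with $|J|\le k$ and nonempty lists $L_j(u)\subseteq\Delta_j$, for $u\in\Sigma_j^J$, such that
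\begin{enumerate}
\item $L_1(a^1)\times\dots\times L_m(a^m)\subseteq Q$ for every $a\in P^J$, and
\item $\Pr[f_j(x^j)\notin L_j(x^j_J)]\le\eps$ for every $j$.
\end{enumerate}
Both $k$ and $1/\delta$ can be taken to be at most $\tower(O(\eps^{-2}))$.
\end{theorem}

Call a polymorphism a \emph{dictatorship} if all its functions depend only on one common coordinate. Call it a \emph{certificate} if the product of the ranges of its functions lies in $Q$.

\begin{cor}\label{cor:robust}
If $(P,Q)$ has bounded fixing sets and $\err(f)\le\delta$, then there is a polymorphism $g$ with $\Pr[f_j\ne g_j]\le\eps$ for all $j$. In particular, if every polymorphism is a dictatorship or a certificate, then every $f$ with $\err(f)\le\delta$ is $\eps$-close to a dictatorship or a certificate.
\end{cor}

\begin{proof}
Wherever the value of $f_j$ is outside its list, replace it by a member of the list. By the first property the result is a polymorphism, and by the second it is close to $f$. A dictatorship is fixed by any restriction of its coordinate, and a certificate is fixed by the empty restriction.
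\end{proof}

\subsection{Outline of the proof}

A potential argument gives a bounded set $J$ of coordinates, and inside each cell of $J$ a representative subcell on which all level sets of all the $f_j$ are resilient. The lists consist of the values that are popular on the representative. Suppose that some choice of popular values were forbidden by $Q$. We apply Theorem~\ref{thm:subspace} to their level sets and to $B_f$. On the resulting subspace $f$ is an exact polymorphism, and each popular value survives every small restriction. This contradicts the hypothesis.

To find the subspace we eliminate coordinates one at a time, always choosing one that currently has little effect. Setting them all at random would avoid $B$, but a majority would become constant. So occasionally we identify a coordinate with an auxiliary variable, which pushes the measure of $A_j$ upwards. The squares of the probabilities of these identifications have bounded sum, and this keeps the subspace away from $B$.

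A variable may gradually become influential. We notice this while its bias is still small, and from then on we also protect the measure of $A_j$ conditioned on each of its values. A second potential argument bounds the number of times this happens.

\section{Reducing to resilient functions}\label{sec:reduce}

For $a\in P^J$ and $z\in P^K$, with $J$ and $K$ disjoint, write
\[
p_{j,c}(a)=\Pr[f_j=c\mid x_J=a],\qquad p_{j,c}(a,z)=\Pr[f_j=c\mid x_J=a,\ x_K=z].
\]
Both depend on $a$ only through $a^j$. The next lemma supplies the representatives.

\begin{lemma}\label{lem:rep}
For all $0<\tau,\zeta<1$ and $r\ge1$ there is a $k\le\tower(O(1/\zeta+\log(1/\tau)))$ such that the following holds. If $\delta_1>0$ and $\err(f)\le\delta_1\kappa^k/4$, then there are disjoint $J,K\subseteq[n]$ with $|J|\le k$, and $z\in P^K$, such that
\begin{enumerate}
\item for every $a\in P^J$, the restriction of $f$ by $(a,z)$ has error at most $\delta_1$;
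\item for all $a,j,c$, the restriction of the set $\{f_j=c\}$ by $(a,z)$ is $(r,\tau)$-resilient;
\item $\sum_{j,c}\E_a\,(p_{j,c}(a,z)-p_{j,c}(a))^2\le4\zeta$.
\end{enumerate}
\end{lemma}

The resilient case follows directly from the subspace theorem.

\begin{lemma}\label{lem:resilient}
Suppose that $(P,Q)$ has fixing sets of size at most $r$, and let $\beta,\tau,\delta_1$ be as in Theorem~\ref{thm:subspace}. If $\err(f)\le\delta_1$, and each set $\{f_j=c_j\}$ is $(r,\tau)$-resilient of measure at least $\beta$, then $(c_1,\dots,c_m)\in Q$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:subspace} with $A_j=\{f_j=c_j\}$ and $B=B_f$. Row $j$ of $\varphi(y)$ depends only on row $j$ of $y$. Hence $g_j(y^j)=f_j(\varphi(y)^j)$ defines a tuple of functions on the sets $\Sigma_j^N$. It is a polymorphism because $\varphi$ avoids $B_f$. Some restriction $a$ of at most $r$ variables fixes $g$. By the second conclusion of the theorem, $c_j$ is in the range of $g_j(a^j,\cdot)$ for every $j$.
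\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=\max_j|\Delta_j|$, $\beta=\eps/(2\Delta)$ and $\zeta=\eps^2/(16\Delta)$. Take $\tau,\delta_1$ from Theorem~\ref{thm:subspace}, and apply Lemma~\ref{lem:rep} with $\delta=\delta_1\kappa^k/4$. Define
\[
L_j(a^j)=\{c:p_{j,c}(a,z)\ge\beta\}.
\]
These lists are nonempty. Lemma~\ref{lem:resilient}, applied to each restriction $(a,z)$, gives the first property. For the second, Cauchy--Schwarz shows that the probability in question is at most
\[
\sum_c\bigl(\beta+\E_a|p_{j,c}(a)-p_{j,c}(a,z)|\bigr)\le\Delta\beta+\sqrt{4\zeta\Delta}=\eps.\qedhere
\]
\end{proof}

\section{The potential argument}\label{sec:potential}

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
For $J\subseteq[n]$ let $\mathcal E(J)=\sum_{j,c}\E_a\,p_{j,c}(a)^2$. This lies in $[0,m]$ and increases with $J$. Put
\[
s(\ell)=\lceil4m|P|^\ell\kappa^{-r}\tau^{-2}\rceil,\qquad \Gamma(\ell)=\ell+rs(\ell)|P|^{rs(\ell)}.
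\]
Start with $J=\emptyset$. As long as some $J'\supseteq J$ with $|J'|\le\Gamma(|J|)$ has $\mathcal E(J')>\mathcal E(J)+\zeta$, replace $J$ by $J'$. This stops after at most $m/\zeta$ rounds, which gives the bound on $k$.

We now build $(K,z)$ at random, starting from $K=\emptyset$. While the second property fails, pick $a,j,c$ and a set $S$ of at most $r$ new coordinates that witness its failure. Add $S$ to $K$, and extend $z$ by sampling from $\mu^S$. Stop after $s=s(|J|)$ steps at the latest.

The quantity $\sum_{a,j,c}p_{j,c}(a,z)^2$ is at most $m|P|^{|J|}$. Each of its terms is a submartingale, and by \eqref{eq:bias} their sum gains at least $\kappa^r\tau^2$ in expectation at every step. The expected number of steps is therefore at most $s/4$. So the second property holds with probability at least $3/4$.

The procedure is a decision tree. Let $J'$ consist of $J$ and all coordinates queried anywhere in the tree, so that $|J'|\le\Gamma(|J|)$. The $\sigma$-algebra generated by $x_J$ and the leaf lies between those generated by $x_J$ and by $x_{J'}$. Thus the sum in the third property has expectation at most $\mathcal E(J')-\mathcal E(J)\le\zeta$.

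Finally, the sum over $a$ of the errors of the restrictions by $(a,z)$ has expectation at most $\kappa^{-k}\err(f)\le\delta_1/4$. By Markov's inequality the first and third properties each fail with probability at most $1/4$. Some outcome has all three.
\end{proof}

\section{Steering a random subspace}\label{sec:steer}

This section proves Theorem~\ref{thm:subspace}. Put $\tau_h=4^h\tau$ and $b=\beta/(8(r+1))$. Let $C_1$ be the constant in Claim~\ref{clm:global} below, which depends only on $P,\mu,r$. Choose $G\ge1$ so large that
\[
W:=\lceil8C_1(G/\tau^2)^r\rceil\quad\text{satisfies}\quad We^{-\kappa Gb/4}\le1/8 .
\]
One can take $G=O(\beta^{-2})$. Let $\eta=\min(\tau/2,\,1/(2WG))$. A last parameter $M$ will be chosen in Claim~\ref{clm:global}.

\subsection{The process}

We maintain a set $U\subseteq[n]$ of free coordinates and a subspace $\varphi:P^{U\cup V}\to P^n$. Here $V$ is a fixed pool of auxiliary variables. It consists of $W(W+1)$ \emph{batches}, each containing $M$ variables of \emph{type} $\sigma$ for every $\sigma\in P$. Initially $U=[n]$ and $\varphi(x)=x_U$. Each step removes one coordinate $k$ from $U$. It either substitutes a constant for $x_k$, or \emph{merges} $k$ into some $v\in V$ by substituting $x_v$ for $x_k$.

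We also maintain a collection of \emph{trackers}. A tracker $w$ has an index $j$, a product measure $\lambda_w$ on $P^{U\cup V}$, and a set $H_w$ of \emph{marked} variables. Some of its marked variables are \emph{pinned}, meaning that their factors in $\lambda_w$ are point masses. Their number $h$ is the \emph{depth} of $w$. Every other factor is $\mu$, except that a variable of type $\sigma$ may be \emph{tilted} to $\frac12(\mu+\mathbf 1_\sigma)$. So all atoms of unpinned factors are at least $\kappa$. Put
\[
F_w=\mathbf 1_{A_j}\circ\varphi,\qquad\alpha_w=\E F_w .
\]
Expectations, norms and biases for $F_w$ refer to $\lambda_w$. Initially there is one tracker for each $j$, with measure $\mu$ and nothing marked. Before every step, each tracker will satisfy:
\begin{equation}\label{eq:inv}
\text{every set of at most $r-h$ variables disjoint from $H_w$ has bias at most $\tau_h$.}
\end{equation}
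Initially this is the resilience of $A_j$.

\paragraph{Epochs.}
At the start of each epoch, every tracker is issued its own new batch and tilts its own measure on that batch. The other trackers keep the measure $\mu$ there. Since $\varphi$ does not yet depend on these variables, no mean or bias changes.

\paragraph{Steps.}
Call $k\in U$ \emph{quiet} if no tracker has marked it and
\[
\bigl\|\E[F_w\mid x_S,x_k]-\E[F_w\mid x_S]\bigr\|_\infty\le\eta
\]
for every tracker $w$ and every set $S$ of at most $r+1$ other unpinned variables. If there is no quiet coordinate, the process stops. Otherwise take a quiet $k$ and set
\[
D_w(\sigma)=\E[F_w\mid x_k=\sigma]-\alpha_w,\qquad s_w^2=\sum_\sigma\mu(\sigma)D_w(\sigma)^2 .
\]
For each $w$ and $\sigma$, with probability $G\mu(\sigma)\max(D_w(\sigma),0)$ we merge $k$ into a uniformly random variable of type $\sigma$ in the current batch of $w$. Let $d_w\le Gs_w$ be the sum of these probabilities over $\sigma$, and let $d=\sum_wd_w$. Then $d\le WG\eta\le1/2$. With the remaining probability $1-d$ we substitute a constant drawn from $\mu$.

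\paragraph{Marking.}
After the step, as long as some tracker $w$ has a set $S$ violating \eqref{eq:inv}, we do the following. We may assume that $S$ contains no variable of an unissued batch, since $\varphi$ ignores those. For each $v\in S$ and $\sigma\in P$, create a \emph{child} of $w$. This is a copy of $w$ in which $v$ is marked and pinned to $\sigma$. Then add $S$ to $H_w$. If the number of trackers exceeds $W$, \emph{abort}.

If any marking took place, a new epoch begins before the next step. Thus variables in current batches are unmarked during steps. Every marking creates a tracker, so the pool is never exhausted.

\begin{claim}\label{clm:basic}
A child of a tracker $w$ of depth $h$ is born satisfying \eqref{eq:inv}, with mean at least $\alpha_w-2\tau_h$. If the process stops without aborting, then $|U|\le N_0$, where $N_0=O(W\eta^{-2})$.
\end{claim}

\begin{proof}
A step changes $\E[F_w\mid x_S=a]$ by at most $\eta$ when $|S|\le r$. For a constant, or a merge into a variable of $S$, this is quietness for $S$. For a merge into $v\notin S$, use quietness for $S\cup\{v\}$ and average over $x_v$. So after a step all the biases in \eqref{eq:inv} are at most $\tau_h+2\eta\le2\tau_h$. Pinning $v$ therefore changes the mean by at most $2\tau_h$. It leaves bias at most $4\tau_h=\tau_{h+1}$ on the unmarked sets of size at most $r-h-1$.

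At most $rW$ variables are marked. An unmarked coordinate that is not quiet belongs to a set $T$ with $|T|\le r+2$ and $\|(F_w)_T\|=\Omega(\eta)$, for some $w$. By Parseval there are $O(\eta^{-2})$ such sets for each tracker.
\end{proof}

\subsection{The effect of one step}

Fix a tracker $w$, and abbreviate $F=F_w$ and $H=H_w$. We use two potentials with values in $[0,1]$, and one increment:
\[
Y_w=\|\E[F\mid x_H]\|^2,\qquad Z_w=\|\E[F\mid x_{H\cup V}]\|^2,\qquad
q_w=\|\E[F\mid x_{H\cup V},x_k]-\E[F\mid x_{H\cup V}]\|.
\]
A new epoch changes neither potential, and marking can only increase them. By \eqref{eq:bias} and orthogonality, each marking by $w$ increases $Y_w$ by at least $\kappa^r\tau^2$.

In the next claim, primes denote values just after the step, and $\mathbf E$ denotes expectation over the step, given the past.

\begin{claim}\label{clm:step}
There are random variables $X_w$ and $R_w\ge0$, with $\mathbf ER_w\le dq_w/\sqrt{\kappa M}$, such that
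\begin{enumerate}
\item[(a)] $\alpha_w'-\alpha_w\ge X_w-R_w$, where $|X_w|\le\eta$, $\ \mathbf EX_w\ge\kappa Gs_w^2/2$ and $\mathbf EX_w^2\le2s_w^2$;
\item[(b)] $\mathbf EY_w'-Y_w\ge-G^2s_w^2/(2\kappa)-2\,\mathbf ER_w$;
\item[(c)] $\mathbf EZ_w'-Z_w\ge q_w^2/4-4d^2/\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\psi=\E[F\mid x_H]$ and $\psi_\sigma=\E[F\mid x_H,x_k=\sigma]-\psi$. Then $\sum_\sigma\mu(\sigma)\psi_\sigma=0$ and $\E\psi_\sigma=D_w(\sigma)$. Substituting the constant $\sigma$ turns $\psi$ into $\psi+\psi_\sigma$.

Suppose instead that $k$ is merged into $v$, and let $\lambda$ be the factor of $\lambda_w$ at $v$. Put $\Lambda_v=\sum_{T\subseteq H}F_{T\cup\{k,v\}}$. Then $\psi$ becomes
\[
\psi+\sum_\sigma\lambda(\sigma)\psi_\sigma+\rho_v,\qquad
\rho_v=\sum_\sigma\lambda(\sigma)\Lambda_v(x_H,\,x_k=\sigma,\,x_v=\sigma).
\]
The middle term is $\psi_\sigma/2$ if $v$ is a variable of type $\sigma$ in the batch of $w$. It is $0$ if $v$ belongs to another tracker's batch. Let $R_w=\|\rho_v\|$ for a merge, and $R_w=0$ for a constant. We have $\|\rho_v\|^2\le\|\Lambda_v\|^2/\kappa$, and $\sum_v\|\Lambda_v\|^2\le q_w^2$ by orthogonality. Given its batch and type, $v$ is uniform among $M$ variables. The bound on $\mathbf ER_w$ follows by Cauchy--Schwarz.

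(a) Let $X_w=D_w(\sigma)$ when the constant $\sigma$ is substituted. Let $X_w=D_w(\sigma)/2$ for a merge into type $\sigma$ of the batch of $w$, and $X_w=0$ for other merges. The first inequality follows by taking means above. Write $D_w=D^+-D^-$ for the positive and negative parts. Since $D_w$ has mean zero,
\[
\E_\mu(D^-)^2\le\frac{(\E_\mu D^-)^2}{2\kappa}=\frac{(\E_\mu D^+)^2}{2\kappa}\le\frac{\E_\mu(D^+)^2}{2\kappa}.
\]
Hence $\E_\mu(D^+)^2\ge\kappa s_w^2$, and $\mathbf EX_w=\frac G2\E_\mu(D^+)^2\ge\kappa Gs_w^2/2$. Also $\mathbf EX_w^2\le(1+G\eta)s_w^2\le2s_w^2$.

(b) Let $p^2=\sum_\sigma\mu(\sigma)\|\psi_\sigma\|^2$, so that $\|\psi_\sigma\|\le p/\sqrt\kappa$. A random constant increases $Y_w$ by $p^2$ on average. For merges we use $\|u'\|^2\ge\|u\|^2-2\|u'-u\|$, which holds when $\|u\|\le1$. This gives
\[
\mathbf EY_w'-Y_w\ge p^2/2-d_wp/\sqrt\kappa-2\,\mathbf ER_w\ge-d_w^2/(2\kappa)-2\,\mathbf ER_w .
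\]

(c) A random constant increases $Z_w$ by $q_w^2$ on average. A merge into $v$ replaces $\E[F\mid x_{H\cup V}]$ by $\E[F\mid x_{H\cup V},x_k]$ evaluated at $x_k=x_v$. This moves it by at most $q_w/\sqrt\kappa$ in norm. So the expected change is at least $q_w^2/2-2dq_w/\sqrt\kappa\ge q_w^2/4-4d^2/\kappa$.
\end{proof}

\subsection{Completing the proof}

From now on $\mathbf E$ and $\Pr$ refer to the whole process, which has at most $n$ steps. Number the trackers in order of birth. A sum involving $w\le W$ runs over the steps during which $w$ exists. Put
\[
T=\mathbf E\sum d^2,\qquad\xi=\max_{w\le W}\mathbf E\sum R_w .
\]

\begin{claim}\label{clm:global}
For a suitable $M$, polynomial in $W,G$ and $1/b$, we have $T\le4W^2G/\kappa$ and $\xi\le b/(8W)$. Moreover, the expected number of trackers created is at most $C_1(G/\tau^2)^r$, where $C_1$ depends only on $P,\mu,r$.
\end{claim}

\begin{proof}
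Let $E$ be an event, determined at the birth of $w$, on which $w$ is born. Summing (a) and using $0\le\alpha_w\le1$ gives
\begin{equation}\label{eq:qv}
\mathbf E\Bigl[\mathbf 1_E\sum s_w^2\Bigr]\le\frac2{\kappa G}(\Pr[E]+\xi).
\end{equation}
Since $d^2\le WG^2\sum_ws_w^2$, it follows that $T\le(2W^2G/\kappa)(1+\xi)$. Summing (c) gives $\mathbf E\sum q_w^2\le4+16T/\kappa$. By Cauchy--Schwarz,
\[
\xi\le\sqrt{\frac{T(4+16T/\kappa)}{\kappa M}}=O\Bigl(\frac{1+T}{\sqrt M}\Bigr).
\]
As $T$ is finite, these inequalities give the stated bounds on $T$ and $\xi$ for large $M$.

Next sum (b) and use \eqref{eq:qv}. Each marking by $w$ adds $\kappa^r\tau^2$ to $Y_w\le1$. So the expectation of $\mathbf 1_E$ times the number of markings by $w$ is $O(G\tau^{-2})(\Pr[E]+\xi)$. Let $n_h$ be the expected number of trackers of depth $h$, including those made by a marking that aborts the process. Take $E$ to be the event that $w$ is born with depth $h$, and sum over $w\le W$. A marking creates at most $r|P|$ children, and $W\xi\le1$. Therefore
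\[
n_0=m,\qquad n_{h+1}=O(G\tau^{-2})(n_h+1).
\]
Trackers of depth $r$ never mark, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subspace}]
We exclude four events. First, by Claim~\ref{clm:global} and the choice of $W$, the process aborts with probability at most $1/8$.

Second, consider the event that the mean of some tracker falls more than $2b$ below its value at birth. Let $\theta=\kappa G/4$, so that $\theta\eta\le1$. By (a) and the inequality $e^{-t}\le1-t+t^2$ for $|t|\le1$, the conditional expectation of $e^{-\theta X_w}$ is at most $1$ at every step. So the partial sums of $X_w$ reach $-b$ with probability at most $e^{-\theta b}$. Also $\Pr[\sum R_w>b]\le\xi/b$. Summing over $w$, the second event has probability at most $1/4$.

Third, with $T_0=32W^2G/\kappa$, the event $\sum d^2>T_0$ has probability at most $1/8$.

Fourth, consider the event that none of these occurs but the final subspace meets $B$. For fixed $y\in P^V$ let
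\[
e_y=\Pr_{x\sim\mu^U}[\varphi(x,y)\in B].
\]
Initially $e_y\le\delta_1$. With $y$ fixed, a step substitutes for $x_k$ a letter with law $\mu'=(1-d)\mu+d\mu''$, for some distribution $\mu''$. We have $\sum_\sigma\mu'(\sigma)^2/\mu(\sigma)\le1+d^2/\kappa$. By Cauchy--Schwarz, the conditional expectation of the new value of $\sqrt{e_y}$ is at most $\sqrt{e_y}\exp(d^2/\kappa)$. Thus $\sqrt{e_y}\exp(-\sum d^2/\kappa)$ is a supermartingale. If the final subspace meets $B$, then $e_y\ge\kappa^{N_0}$ for some $y$. So the fourth event has probability at most
\[
|P|^{|V|}\kappa^{-N_0/2}e^{T_0/\kappa}\sqrt{\delta_1}.
\]
We choose $\delta_1$ to make this $1/8$. Since $|V|$, $N_0$ and $T_0$ are polynomial in $2/\beta$, this gives the stated bound on $\delta_1$.

Fix an outcome outside all four events. Its subspace avoids $B$. It remains to check the second conclusion for given $j$, $J$ and $a$.

Call a tracker with index $j$ \emph{suitable} if, at birth, its marked variables in $J$ are exactly its pinned variables, and these are pinned according to $a$. The initial tracker with index $j$ is suitable. Suppose that a suitable tracker later marks a set meeting $J$. Take the first such set $S$, and some $v\in S\cap J$. The child that pins $v$ to $a_v$ is again suitable, because it inherits only $v$ and the marks made before $S$. Depth is at most $r$, so some suitable tracker $w$ never marks another variable of $J$.

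If $w$ has depth $h$, then at the end $J$ contains at most $r-h$ unpinned variables, none of them marked. By \eqref{eq:inv}, Claim~\ref{clm:basic} and the exclusion of the second event,
\[
\E[F_w\mid x_J=a]\ \ge\ \beta-2b(r+1)-\sum_{i<r}2\tau_i-\tau_r\ \ge\ \beta/2 .
\]
So some point that agrees with $a$ on $J$ is mapped into $A_j$.
\end{proof}

\section{Permutations and semilattices are watertight}\label{sec:examples}

To apply Theorem~\ref{thm:main} one only has to understand exact polymorphisms. We illustrate this with two families of predicates, neither of which is flexible. In both cases the conclusion holds for every distribution of full support. For permutations, the uniform distribution was treated in \cite{F1}. The two-element semilattice is the case of AND testing \cite{FLMM,AF}.

\begin{theorem}
The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:robust} hold when $P=Q$ is either of the following:
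\begin{enumerate}
\item the set of permutations of $[m]$, viewed as a subset of $[m]^m$, for $m\ge3$;
\item the set $\{(s,t,s\wedge t):s,t\in\Sigma\}$, for a finite semilattice $(\Sigma,\wedge)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check that the fixing sets are bounded.

For permutations, let $g$ be a polymorphism, fix $c\in[m]$, and let $u_j$ be the indicator of $g_j=c$. Then $\sum_ju_j(x^j)=1$ for all $x$. Under the uniform measure this gives $\sum_j(u_j)_S(x^j)=0$ for every nonempty $S$. If $u,u'$ have mean zero on $[m]$ and $i\ne j$, then a random permutation $\sigma$ satisfies $\E[u(\sigma^i)u'(\sigma^j)]=-\langle u,u'\rangle/(m-1)$. Hence, with $t=(-1/(m-1))^{|S|}$,
\[
0=\sum_j\|(u_j)_S\|^2+t\sum_{i\ne j}\langle(u_i)_S,(u_j)_S\rangle\ge\bigl(1-(m-1)|t|\bigr)\sum_j\|(u_j)_S\|^2 .
\]
So $(u_j)_S=0$ whenever $|S|\ge2$, and $u_j$ is a sum of functions of single coordinates. It takes at most two values, so it depends on at most one coordinate. Thus $g$ depends on at most $m^2$ coordinates, and any restriction of these fixes it.

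For a semilattice, a polymorphism satisfies $g_1(x)\wedge g_2(y)=g_3(x\wedge y)$ for all $x,y\in\Sigma^n$. Therefore
\[
g_3(x)\wedge g_3(y)=g_1(x)\wedge g_2(y)\wedge g_1(y)\wedge g_2(x)=g_3(x\wedge y).
\]
Let $0$ denote the least element of $\Sigma$, and also that of $\Sigma^n$. For each $c\not\le g_3(0)$, the set $\{g_3\ge c\}$ is closed under meets and does not contain $0$. If it is nonempty, its least element has a nonzero coordinate, and we restrict that coordinate to $(0,0,0)\in P$. After at most $|\Sigma|$ such restrictions $g_3$ is constant. Any value of $g_1$ and any value of $g_2$ then meet in this constant, so the restriction fixes $g$.
\end{proof}

\end{document}
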